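\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ann}{Ann}

\title[Complete intersections with a generator of large degree]{The strong Lefschetz property for complete intersections with a generator of large degree and related Artinian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification}: Primary: 13E10; Secondary: 14M10, 13H10, 14H51, 14N05\\
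\textit{Keywords}: Lefschetz properties, complete intersections, Artinian Gorenstein algebras, Waring rank, Wronskians}

\begin{document}

\begin{abstract}
We prove that, in characteristic $0$, every Artinian hypersurface section of large degree of a reduced complete intersection of points has the strong Lefschetz property. The codimension is arbitrary and the bound on the degree depends only on the number of points. The same conclusion holds for the quotient of a smooth complete intersection curve by any regular sequence of two forms whose degrees are large and far apart. As a consequence, every Artinian complete intersection has the strong Lefschetz property once a suitable generator is replaced by a high power. We also treat all forms whose degree is large with respect to their Waring rank.
\end{abstract}

\maketitle

\section*{Introduction}

This article concerns the Lefschetz properties of standard Artinian Gorenstein algebras over a field $\bK$ of characteristic $0$. As in the work of Bricalli and Favale \cite{BF}, which is our starting point, such an algebra is called a {\it SAGA}. The main examples are the complete intersections $R=S/(f_0,\dots,f_n)$, where $S=\bK[x_0,\dots,x_n]$ and the $f_i$ are a regular sequence of forms. A conjecture going back to Reid, Roberts and Roitman (see \cite{RRR} and \cite[Conjecture 3.46]{bookLef}) predicts that all of them have the {\it strong Lefschetz property} ($SLP$): multiplication by any power of a general linear form has maximal rank in every degree. The case of the first power is the {\it weak Lefschetz property} ($WLP$).
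\medskip

Let us review the results closest to ours. Monomial complete intersections have $SLP$ by \cite{Sta80,Wat87,RRR}, hence so does a general complete intersection of given degrees. The conjecture is thus a statement about special algebras. It is true in codimension $2$, and $WLP$ holds in codimension $3$ \cite{HMNW}. For five quadrics, $WLP$ is proved in \cite{AR19} and $SLP$ in \cite{BFP}; for six quadrics, \cite{BF} gives $SLP$ in degree $1$. For generators of a common degree $d$, injectivity of a general linear form in an initial range of degrees is studied in \cite{BMMN23,BM25}, and \cite{BMMN26} reaches degree $(3d-1)/2$ in any codimension. When one generator has large degree compared with the others, the Hilbert function is constant in the middle degrees and $WLP$ is well known (see \cite{Wat98} for codimension $3$). That argument gives no control on high powers of a linear form.

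Our first result gives the whole of $SLP$ in this last situation, under a reducedness hypothesis. Throughout the paper we put
$$B(\lambda):=\lambda^2\,8^{\lambda}.$$

\begin{theorem*}{(Theorem \ref{THM:points})}
Let $f_1,\dots,f_n\in S$ define a reduced set of $\lambda$ points of $\bP^n$. Then $S/(f_1,\dots,f_n,f)$ has $SLP$ for every form $f$ of degree at least $B(\lambda)+\lambda$ which vanishes at none of the points.
\end{theorem*}

The point of the statement is the word {\it every}. For a general $f$ the conclusion follows from work of Altafi \cite{Alt}, who studies general Gorenstein quotients of the coordinate ring of a set of points by expanding the higher Hessians in the coefficients of a power sum decomposition. We start from the same expansion. Here, however, the coefficients are fixed and only the linear form can move, so one has to rule out cancellations among the terms. We do this with the Wronskian method for vanishing sums in function fields, due to Voloch \cite{Vol} and Brownawell and Masser \cite{BrMa}.

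On a smooth curve we can allow points of any multiplicity. Then two of the generators are arbitrary.

\begin{theorem*}{(Theorem \ref{THM:curves})}
Let $f_1,\dots,f_{n-1}\in S$ define a smooth curve $C\subset\bP^n$ of genus $\gamma$, and let $g,f$ be any forms completing them to a regular sequence. Put $\lambda=\deg(C)\deg(g)$. If $\lambda\geq 110\gamma^4$ and $\deg(f)\geq B(\lambda)+\lambda$, then $S/(f_1,\dots,f_{n-1},g,f)$ has $SLP$.
\end{theorem*}

The first theorem has a consequence for all complete intersections, including the jacobian rings of smooth hypersurfaces.

\begin{theorem*}{(Theorem \ref{THM:thick})}
The ideal of any complete intersection SAGA has generators $f_0,\dots,f_n$ such that $S/(f_0^m,f_1,\dots,f_n)$ has $SLP$ for all $m$ above an explicit bound, which depends only on the degrees.
\end{theorem*}

The method is not limited to complete intersections. We prove that the SAGA of any form of Waring rank $\lambda$ and degree at least $B(\lambda)+2\lambda$ has $SLP$ (Theorem \ref{THM:waring}); sums of powers of {\it general} linear forms are treated in \cite{MM26}. We also compute all the Lefschetz ranks for a hypersurface section of large degree of an arbitrary set of points (Theorem \ref{THM:ranks}).

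These results fall short of the conjecture. The bound $B(\lambda)$ is exponential, so they do not decide $SLP$ for any jacobian ring itself, nor for other algebras presented in a single degree. Moreover, deleting the word ``reduced'' from the first theorem, even at the price of a worse bound, is equivalent to proving the full conjecture (Corollary \ref{COR:equiv}).
\medskip

The paper is organized as follows. Section \ref{SEC:prel} fixes the notation and translates $SLP$ into the nondegeneracy of some bilinear forms on a finite scheme. Section \ref{SEC:adm} introduces admissible subspaces and produces them from linear series on curves. The two main theorems are proved in Section \ref{SEC:main}. Section \ref{SEC:descent} deals with arbitrary complete intersections and Section \ref{SEC:other} with other Artinian algebras.

\section{Notations, preliminaries and a first reduction}
\label{SEC:prel}

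The field $\bK$ is algebraically closed of characteristic $0$, and $n\geq1$. Graded pieces are written with upper indices.

\begin{definition}
A graded Artinian algebra $R=\bigoplus_{i=0}^NR^i$ has the {\bf strong Lefschetz property} if, for $x\in R^1$ general, the map $x^s\cdot:R^i\to R^{i+s}$ has maximal rank for all $i$ and $s$.
\end{definition}

If $R$ is a SAGA with socle in degree $N$, this amounts to the bijectivity of $x^{N-2i}\cdot:R^i\to R^{N-i}$ for all $i\leq N/2$ (see \cite[Chapter 3]{bookLef}). Each of these finitely many conditions is open in $x$, so they can be checked one at a time.

\begin{construction}
\label{CONSTR}
Let $X\subset\bP^n$ be a finite scheme of length $\lambda$ and let
$$\cO=H^0(\cO_X)=\prod_{p\in X}\cO_p.$$
Choose coordinates so that $x_0$ vanishes at no point of $X$. We regard a form $h$ of degree $i$ as the element $h/x_0^i$ of $\cO$, and we write $h(p)$ for the value of this function at $p$. The image of $S^i$ in $\cO$ is denoted by $V_i$, with $V_i=0$ for $i<0$. Thus $V_i\simeq(S/I_X)^i$, and $V_i=\cO$ for $i\geq\lambda-1$. If $f\in S^d$ vanishes at no point of $X$, then $f$ is a unit of $\cO$ and the Artinian algebra $R=S/(I_X+(f))$ satisfies
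\begin{equation}
\label{EQ:pieces}
R^i=V_i/fV_{i-d}.
\end{equation}
A linear map $\phi:\cO\to\bK$ is called {\bf nondegenerate} if the pairing $\phi(uv)$ on $\cO$ is perfect. Given such a $\phi$, an integer $s\in\bZ$ and a linear form $x$ which is a unit of $\cO$, we set
$$Q_{\phi,s,x}(u,v)=\phi(x^suv)\qquad\mbox{for }u,v\in\cO.$$
\end{construction}

For the rest of this section $X$ is a complete intersection of type $(d_1,\dots,d_n)$, possibly nonreduced, and $\sigma=\sum(d_i-1)$. Notice that $\sigma<\lambda$. The Hilbert function of the SAGA $S/(I_X+(x_0))$ is symmetric and ends in degree $\sigma$. Summing its values we get
\begin{equation}
\label{EQ:sym}
\dim V_i+\dim V_{\sigma-1-i}=\lambda\qquad\mbox{for all }i\in\bZ.
\end{equation}
In particular $V_\sigma=\cO$ and $V_{\sigma-1}$ is a hyperplane. The next lemma is the classical Cayley--Bacharach duality.

\begin{lemma}
\label{LEM:CB}
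Let $\psi:\cO\to\bK$ be a linear map with kernel $V_{\sigma-1}$. Then $\psi$ is nondegenerate, and the orthogonal of $V_i$ for the pairing $\psi(uv)$ is $V_{\sigma-1-i}$.
\end{lemma}

\begin{proof}
The SAGA $S/(I_X+(x_0^{\sigma+1}))$ has socle in degree $2\sigma$. By \eqref{EQ:pieces}, its pieces of degrees $\sigma$ and $2\sigma$ are $\cO$ and $\cO/V_{\sigma-1}$. Gorenstein duality gives the first claim. The second follows from $V_iV_{\sigma-1-i}\subseteq V_{\sigma-1}$ and \eqref{EQ:sym}.
\end{proof}

Negative exponents were allowed in Construction \ref{CONSTR} so that only the lower half of the spaces $V_i$ has to be considered.

\begin{proposition}
\label{PROP:reduction}
Let $f$ be a form of degree $d\geq\sigma$ vanishing at no point of $X$. Assume that, whenever $0\leq i\leq(\sigma-1)/2$, $\phi$ is nondegenerate and $|s|>d-\sigma$, the restriction of $Q_{\phi,s,x}$ to $V_i$ is nondegenerate for $x\in S^1$ general. Then $R=S/(I_X+(f))$ has $SLP$.
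\end{proposition}

\begin{proof}
The socle of $R$ lies in degree $N=\sigma+d-1$. Fix $0\leq i\leq N/2$ and put $j=\sigma-1-i$ and $s=N-2i$. Since $d\geq\sigma$, we have $i<d$ and $N-i\geq\sigma$. Hence
$$R^i=V_i\qquad\mbox{and}\qquad R^{N-i}=\cO/fV_j.$$
These spaces have the same dimension, so it is enough to show that $x^sV_i\cap fV_j=0$ for $x$ general. This is clear if $j<0$. If $j\geq0$, then $s=d+j-i>d-\sigma$. By Lemma \ref{LEM:CB}, the following conditions are equivalent:
\begin{itemize}
\item $x^sV_i\cap fV_j=0$;
\item the form $\psi(f^{-1}x^{s}uv)$ is nondegenerate on $V_i$;
\item the form $\psi(fx^{-s}uv)$ is nondegenerate on $V_j$.
\end{itemize}
The maps $u\mapsto\psi(f^{\pm1}u)$ are nondegenerate, and one of $i,j$ is at most $(\sigma-1)/2$. So the hypothesis gives the second or the third condition.
\end{proof}

\section{Admissible subspaces and linear series on curves}
\label{SEC:adm}

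Here $X$ is a {\it curvilinear} finite scheme, that is, $\cO_p\simeq\bK[t]/(t^{m_p})$ for each $p\in X$. We single out the subspaces of $\cO$ on which the forms $Q_{\phi,s,x}$ will turn out to be nondegenerate.

\begin{definition}
\label{DEF:adm}
Let $\Lambda\subseteq\bK[t]/(t^m)$ be a subspace of dimension $e$ and let $a_1<\dots<a_e$ be the orders of its nonzero elements. We call $\Lambda$ {\bf admissible} if
$$a_l+a_{e+1-l}\leq m-1\qquad\mbox{for }1\leq l\leq e.$$
Now let $V\subseteq\cO$ be a subspace and let $p_1,\dots,p_r$ be an ordering of the points of $X$. Denote by $V^{(k)}$ the space of elements of $V$ with zero image in $\cO_{p_1},\dots,\cO_{p_{k-1}}$, and by $\Lambda_k$ the image of $V^{(k)}$ in $\cO_{p_k}$. We call $V$ {\bf admissible} if, for some ordering, all the $\Lambda_k$ are admissible.
\end{definition}

\begin{remark}
\label{REM:half}
One always has $a_{e+1-l}\leq m-l$, and the condition above is unchanged when $l$ is replaced by $e+1-l$. Therefore $\Lambda$ is admissible as soon as $a_l=l-1$ for $1\leq l\leq(e+1)/2$.
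\end{remark}

Let $L$ be a line bundle on a smooth connected projective curve of genus $\gamma$, with $h=h^0(L)>0$. A point is a {\it ramification point} of $H^0(L)$ if the vanishing orders of the sections there are not $0,1,\dots,h-1$. By the Pl\"ucker formula \cite[Section 1]{EH}, the number of ramification points is at most
\begin{equation}
\label{EQ:plucker}
h\big(\deg L+(h-1)(\gamma-1)\big).
\end{equation}

\begin{proposition}
\label{PROP:curve}
Let $C$ be a smooth connected projective curve of genus $\gamma$, let $X=\sum m_pp$ be an effective divisor and let $L$ be a line bundle with
$$\deg X-\deg L>54\gamma^4.$$
Fix a trivialization of $L|_X$. Then $H^0(L)$ embeds in $\cO$ as an admissible subspace.
\end{proposition}

\begin{proof}
The restriction map is injective because $\deg L<\deg X$. We choose the points one after the other. Assume that $p_1,\dots,p_{k-1}$ have been chosen and put $L'=L(-\sum_{l<k}m_{p_l}p_l)$, so that $V^{(k)}=H^0(L')$. If this space is zero, the remaining points can be taken in any order. Otherwise $\delta:=\deg L'\geq0$, and the multiplicities of the remaining points add up to
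\begin{equation}
\label{EQ:remaining}
\deg X-\deg L+\delta>54\gamma^4.
\end{equation}
Put $h=h^0(L')$. For a remaining point $p$, let $a_1<\dots<a_h$ be the vanishing orders of $H^0(L')$ at $p$. The orders of the image of $H^0(L')$ in $\cO_p$ are those $a_l$ which are smaller than $m_p$, say $a_1,\dots,a_e$. We need a point $p$ for which this image is admissible.
\medskip

Assume first that $\delta\geq3\gamma$. Then $h=\delta+1-\gamma$. A line bundle of degree at least $2\gamma$ has no base points, so $a_l=l-1$ for $l\leq\delta-2\gamma+1$. Since
$$\frac{e+1}{2}\leq\frac{\delta+2-\gamma}{2}\leq\delta-2\gamma+1,$$
every remaining point works, by Remark \ref{REM:half}.
\medskip

Assume now that $0\leq\delta<3\gamma$. A point with $m_p\geq6\gamma$ works, because all the $a_l$ are at most $\delta$. So does any point which is not a ramification point of $H^0(L')$. As $h\leq\delta+1\leq3\gamma$, by \eqref{EQ:plucker} there are at most $9\gamma^3$ ramification points. The remaining points which do not work have therefore total multiplicity at most $54\gamma^4$. By \eqref{EQ:remaining}, some remaining point works.
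\end{proof}

We end the section with two simple examples.

\begin{example}
\label{EX:reduced}
If $X$ is reduced, every subspace of $\cO$ is admissible: each $\Lambda_k$ is either $0$ or $\bK$.
\end{example}

\begin{example}
If $X$ is supported at one point, admissibility is necessary for nondegeneracy. Indeed, assume that $a_l+a_{e+1-l}\geq m$. The elements of $\Lambda$ of order at least $a_l$ annihilate those of order at least $a_{e+1-l}$. These two subspaces have dimensions $e+1-l$ and $l$, whose sum exceeds $e$. Hence every form $Q_{\phi,s,x}$ is degenerate on $\Lambda$.
\end{example}

\section{Strong Lefschetz property with a generator of large degree}
\label{SEC:main}

We come to the two main theorems.

\begin{theorem}
\label{THM:points}
Let $f_1,\dots,f_n\in S$ be forms defining a reduced scheme $X\subset\bP^n$ of $\lambda$ points. Let $f$ be any form of degree $d\geq B(\lambda)+\lambda$ vanishing at no point of $X$. Then $S/(f_1,\dots,f_n,f)$ has $SLP$.
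\end{theorem}

\begin{theorem}
\label{THM:curves}
Let $n\geq2$ and let $f_1,\dots,f_{n-1},g,f\in S$ be a regular sequence of forms such that $f_1,\dots,f_{n-1}$ define a smooth curve $C$ of genus $\gamma$. Put $\lambda=\deg(C)\deg(g)$ and $d=\deg(f)$. If $\lambda\geq110\gamma^4$ and $d\geq B(\lambda)+\lambda$, then $S/(f_1,\dots,f_{n-1},g,f)$ has $SLP$.
\end{theorem}

Both rest on the following statement, in which $X$ need not be a complete intersection. Its proof is postponed to Subsection \ref{SUBSEC:prep}.

\begin{proposition}
\label{PROP:key}
Let $X\subset\bP^n$ be a curvilinear scheme of length $\lambda$, let $V\subseteq\cO$ be admissible and let $\phi:\cO\to\bK$ be nondegenerate. If $|s|\geq B(\lambda)$, then $Q_{\phi,s,x}$ is nondegenerate on $V$ for $x\in S^1$ general.
\end{proposition}

\begin{proof}(of Theorems \ref{THM:points} and \ref{THM:curves})
In the second theorem, let $X$ be the divisor cut by $g$ on $C$. In both cases $X$ is a curvilinear complete intersection of length $\lambda$, and $d-\sigma>B(\lambda)$. By Propositions \ref{PROP:reduction} and \ref{PROP:key}, it suffices to check that $V_i$ is admissible for $0\leq i\leq(\sigma-1)/2$. For Theorem \ref{THM:points} this is Example \ref{EX:reduced}.
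\medskip

For Theorem \ref{THM:curves}, recall that $C$ is connected and projectively normal. So $V_i$ is the image of $H^0(L)$, with $L=\cO_C(i)$. By adjunction, $\omega_C=\cO_C(\sigma-1-\deg g)$. Taking degrees gives $(\sigma-1)\deg C=2\gamma-2+\lambda$, and so $\deg L\leq\gamma-1+\lambda/2$. It follows that
$$\deg X-\deg L\geq\frac{\lambda}{2}-\gamma+1\geq55\gamma^4-\gamma+1>54\gamma^4,$$
and Proposition \ref{PROP:curve} applies.
\end{proof}

In codimension $3$ the second theorem reads as follows.

\begin{corollary}
Let $a,b,d$ be positive integers with $ab\geq110\binom{a-1}{2}^4$ and $d\geq B(ab)+ab$. Every complete intersection of type $(a,b,d)$ in three variables whose first generator defines a smooth plane curve has $SLP$.
\end{corollary}

\subsection{Preparatory results and proof of Proposition \ref{PROP:key}}
\label{SUBSEC:prep}

We will write the determinant of $Q_{\phi,s,x}$ as a combination of $s$-th powers of products of the linear functions $x\mapsto x(p)$, with coefficients of bounded degree. The first lemma shows that one coefficient is nonzero. The second shows that different terms cannot cancel.

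\begin{lemma}
\label{LEM:local}
Let $\Lambda\subseteq\bK[t]/(t^m)$ be admissible, let $\phi$ be a linear form on $\bK[t]/(t^m)$ with $\phi(t^{m-1})\neq0$ and let $s$ be an integer with $|s|\geq m$. For $z\in\bK$ general, the form $\phi\big((1+zt)^suv\big)$ is nondegenerate on $\Lambda$.
\end{lemma}

\begin{proof}
Take a basis $u_1,\dots,u_e$ of $\Lambda$ with $u_l=t^{a_l}+(\mbox{higher terms})$. The entries of the Gram matrix are
$$\sum_{k\geq0}\binom{s}{k}z^k\,\phi(t^ku_lu_{l'}),$$
and the terms with $k>m-1-a_l-a_{l'}$ vanish. So the coefficient of $z^{\sum_l(m-1-2a_l)}$ in the Gram determinant is
$$\phi(t^{m-1})^e\,\det\left(\binom{s}{m-1-a_l-a_{l'}}\right)_{l,l'},$$
where $\binom sk=0$ for $k<0$. Put $b_l=m-1-a_{e+1-l}$ and consider the partitions
$$\alpha_i=a_{e+1-i}-(e-i),\qquad\beta_i=b_{e+1-i}-(e-i)\qquad(1\leq i\leq e).$$
Both fit in a rectangle with $e$ rows and $m-e$ columns, and admissibility says exactly that $\alpha\subseteq\beta$. Up to sign, the last determinant is
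$$\det\left(\binom{s}{\beta_i-\alpha_j-i+j}\right)_{i,j}.$$
For $s>0$, the number $\binom sk$ is the value of the $k$-th elementary symmetric function in $s$ variables at $(1,\dots,1)$. For $s<0$, it is $(-1)^k$ times the value of the $k$-th complete symmetric function in $|s|$ variables. By the Jacobi--Trudi identities and the tableau formula for skew Schur functions \cite[I.5]{Mac}, the determinant is, up to sign, the number of semistandard tableaux with entries in $\{1,\dots,|s|\}$ of shape $\beta/\alpha$ if $s<0$, and of the transposed shape if $s>0$. The columns of these shapes have length at most $m\leq|s|$. Numbering each column $1,2,\dots$ from the top gives such a tableau, so the determinant is not zero.
\end{proof}

The next lemma is an instance of the height bound of \cite{Vol,BrMa}. We include the short argument.

\begin{lemma}
\label{LEM:indep}
Let $t_1,\dots,t_r\in\bK$ be distinct and let $E\subset\bZ^r$ have at most $M$ elements. For $e\in E$, let $c_e\in\bK[t]$ be a nonzero polynomial of degree at most $D$. If $s$ is an integer with
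$$|s|>D+(r+MD)\binom{M-1}{2},$$
then the rational functions $F_e=c_e\prod_{k}(t-t_k)^{se_k}$, for $e\in E$, are linearly independent over $\bK$. In particular, this holds if $r\leq\lambda$, $M=2^\lambda$, $D=\lambda^2$ and $|s|\geq B(\lambda)$.
\end{lemma}

\begin{proof}
Assume the contrary and let $F_1,\dots,F_\mu$ be a minimal dependent subfamily, so that $2\leq\mu\leq M$. Since the characteristic is $0$, the Wronskian $W$ of $F_1,\dots,F_{\mu-1}$ is not zero. All the coefficients of the relation are nonzero, so the Wronskian of any $\mu-1$ of the $F_j$ is a nonzero constant multiple of $W$.

Let $\Sigma\subset\bK$ be the set of zeros and poles of the $F_j$, so that $\#\Sigma\leq r+MD$, and put $\kappa=\binom{\mu-1}{2}$. For $z\in\bP^1$ set $\nu_z=\min_j\ord_zF_j$, and choose $j_0$ attaining the minimum. Up to a constant,
$$\frac{W}{\prod_{j\neq j_0}F_j}=\det\left(\frac{F_j^{(k)}}{F_j}\right)_{j\neq j_0,\ 0\leq k\leq\mu-2}.$$
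The function $F_j^{(k)}/F_j$ has poles of order at most $k$ on $\Sigma$ and is regular elsewhere, including at infinity. Thus
$$\ord_zW\geq\sum_{j=1}^\mu\ord_zF_j-\nu_z-\begin{cases}\kappa&\mbox{if }z\in\Sigma,\\0&\mbox{otherwise.}\end{cases}$$
Summing over $z\in\bP^1$ we find $-\sum_z\nu_z\leq\kappa\,\#\Sigma$.

On the other hand, $F_1$ and $F_2$ have different exponent vectors. After exchanging them if necessary, there is $k$ with $\ord_{t_k}F_1-\ord_{t_k}F_2\geq|s|-D$. Hence
$$-\sum_z\nu_z=\sum_z(\ord_zF_1-\nu_z)\geq|s|-D,$$
since all the terms of the middle sum are nonnegative. The two inequalities contradict the hypothesis on $s$.

For the last claim, observe that
$$\lambda^2+(\lambda+2^\lambda\lambda^2)\frac{4^\lambda}{2}\leq\left(\frac18+\frac14+\frac12\right)\lambda^28^\lambda<B(\lambda).$$
\end{proof}

\begin{proof}(of Proposition \ref{PROP:key})
Order the points $p_1,\dots,p_r$ as in Definition \ref{DEF:adm}. Write $m_k$ for the length of $\cO_{p_k}$ and $\phi_k$ for the restriction of $\phi$ to this factor. Since $\phi$ is nondegenerate, $\phi_k$ does not vanish on the socle of $\cO_{p_k}$. Choose a basis of $V$ divided into $r$ blocks, the $k$-th of which lies in $V^{(k)}$ and maps to a basis of $\Lambda_k$. Put $\varepsilon_k=\dim\Lambda_k$.
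\medskip

Let $x\in S^1$ vanish at no point of $X$. In $\cO_{p_k}$ we can write
$$x=x(p_k)\,y_k,\qquad y_k=1+\frac{\eta_k(x)}{x(p_k)},$$
where $\eta_k$ is a linear map from $S^1$ to the maximal ideal. Let $M_k(x)$ be the matrix of the form $\phi_k(y_k^suv)$ on $V$. It has rank at most $m_k$. The binomial expansion of $y_k^s$ stops at the exponent $m_k-1$, so the entries of $x(p_k)^{m_k-1}M_k(x)$ are forms of degree $m_k-1$ in $x$. For indeterminates $w_1,\dots,w_r$, write
$$\det\Big(\sum_kw_kM_k(x)\Big)=\sum_ec_e(x)\,w_1^{e_1}\cdots w_r^{e_r}.$$
By the bound on the ranks, only exponents with $0\leq e_k\leq m_k$ occur. There are at most $\prod(m_k+1)\leq2^\lambda$ of them. Moreover $c_e$ is homogeneous of degree $e_k$ in the entries of $M_k$. Therefore
$$\tilde c_e(x):=c_e(x)\prod_kx(p_k)^{m_k^2}$$
is a polynomial in $x$ of degree at most $\lambda^2$. The Gram determinant of $Q_{\phi,s,x}$ on $V$ is
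\begin{equation}
\label{EQ:expansion}
\Delta(x)=\sum_ec_e(x)\prod_kx(p_k)^{se_k}.
\end{equation}

We claim that $c_\varepsilon\neq0$. The rows and columns of $M_l$ belonging to a block of index greater than $l$ are zero. So an entry of $\sum w_lM_l$ in the block position $(k,k')$ involves only the $w_l$ with $l\geq\max(k,k')$. Give $w_l$ weight $l$. Every term in the expansion of the determinant then has weight at least $\sum k\varepsilon_k$. Equality holds only if each row of the $k$-th block contributes the variable $w_k$, from a column in a block $k'\leq k$. For a permutation, this forces $k'=k$ throughout. Consequently
$$c_\varepsilon(x)=\prod_{k=1}^r\det\big(\phi_k(y_k^suv)\big|_{\Lambda_k}\big).$$
Fix $k$. The linear forms vanishing at $p_k$ generate the maximal ideal of $\cO_{p_k}$, which is principal. So one of them, say $x'$, gives a generator $t$ of this ideal. For $x=x_0+zx'$ we have $y_k=1+zt$, and Lemma \ref{LEM:local} shows that the $k$-th factor is not identically zero. A product of nonzero rational functions on $S^1$ is nonzero, which proves the claim.
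\medskip

Finally, restrict \eqref{EQ:expansion} to a general affine line of $S^1$, with parameter $t$. The linear functions $x\mapsto x(p_k)$ are pairwise non-proportional, so they become nonzero multiples of $t-t_k$, with $t_1,\dots,t_r$ distinct. The nonzero $\tilde c_e$ become nonzero polynomials of degree at most $\lambda^2$, and there is at least one of them by the claim. By Lemma \ref{LEM:indep}, $\Delta$ does not vanish identically on the line.
\end{proof}

\section{A descent criterion for the strong Lefschetz property}
\label{SEC:descent}

There are several results which lift a Lefschetz property from a quotient to the whole algebra. Examples are the theorem of Harima and Watanabe on free extensions \cite{HW} and the lifting criterion of \cite[Section 4]{BF}. Here we obtain $SLP$ for a free extension of an arbitrary complete intersection, with no Lefschetz hypothesis on the fibre.

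\begin{theorem}
\label{THM:thick}
Let $R=S/I$ be a complete intersection SAGA of type $d_0\leq d_1\leq\dots\leq d_n$, and put $\lambda=d_1\cdots d_n$. There are generators $f_0,\dots,f_n$ of $I$, with $\deg f_i=d_i$, such that
$$R_m=S/(f_0^m,f_1,\dots,f_n)$$
has $SLP$ whenever $md_0\geq B(\lambda)+\lambda$. The algebra $R_m$ is free over $\bK[f_0]/(f_0^m)$, with fibre $R$.
\end{theorem}

\begin{proof}
Start from any generators $f_0,g_1,\dots,g_n$ of these degrees. Put $H=\bigoplus_{i=1}^nS^{d_i-d_0}$ and consider the subscheme
$$\Gamma=\{(p,h)\in\bP^n\times H\ |\ (g_i+h_if_0)(p)=0\mbox{ for }i=1,\dots,n\}.$$
Since $V(I)$ is empty, $\Gamma$ lies over the open set $\{f_0\neq0\}$. Over this set the equations are $n$ independent affine linear conditions on $h$. So $\Gamma$ is an affine bundle over $\{f_0\neq0\}$ and, in particular, it is smooth. By generic smoothness, the fibre of $\Gamma\to H$ over a general $h$ is reduced. For such an $h$ put $f_i=g_i+h_if_0$. Then $f_0,\dots,f_n$ generate $I$, and $f_1,\dots,f_n$ define $\lambda$ reduced points, at none of which $f_0$ vanishes. Theorem \ref{THM:points} applies with $f=f_0^m$.

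The last assertion holds because the Cohen--Macaulay ring $S/(f_1,\dots,f_n)$ is finite, hence free, over $\bK[f_0]$.
\end{proof}

We can now say precisely what separates our results from the conjecture.

\begin{corollary}
\label{COR:equiv}
The following statements, each taken in all codimensions, are equivalent.
\begin{enumerate}[(a)]
\item Every complete intersection SAGA has $SLP$.
\item If $f_0,\dots,f_n$ is a regular sequence of forms and $S/(f_0^m,f_1,\dots,f_n)$ has $SLP$ for all $m\gg0$, then $S/(f_0,\dots,f_n)$ has $SLP$.
\item For every finite complete intersection $X\subset\bP^n$, reduced or not, there is $d_X$ such that $S/(I_X+(f))$ has $SLP$ for all forms $f$ of degree at least $d_X$ vanishing at no point of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly $(a)$ implies $(b)$ and $(c)$, and $(b)$ implies $(a)$ by Theorem \ref{THM:thick}.
\medskip

Assume $(c)$ and let $A=\bK[x_1,\dots,x_n]/(f_1,\dots,f_n)$ be a complete intersection SAGA with socle in degree $\sigma$. The same equations define a scheme $X\subset\bP^n$ supported at $[1:0:\dots:0]$. Taking $f=x_0^d$ with $d$ large, we get that $R=A[x_0]/(x_0^d)$ has $SLP$. Let $y+cx_0$ be a strong Lefschetz element, with $y\in A^1$.

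As a graded module over a polynomial ring $\bK[y]$, the algebra $A$ is a direct sum of modules $\bK[y]/(y^e)(-u)$. Then $R$ is the direct sum of the modules $\bK[y,x_0]/(y^e,x_0^d)(-u)$, and multiplication by $y+cx_0$ preserves each of them. Hence the Hilbert function of each summand is symmetric about $(\sigma+d-1)/2$. Comparing its first and last degrees gives $2u+e-1=\sigma$. Thus every summand of $A$ is centred at $\sigma/2$, which means that $y^{\sigma-2i}\cdot:A^i\to A^{\sigma-i}$ is bijective for all $i\leq\sigma/2$.
\end{proof}

\section{Some results for other Artinian algebras}
\label{SEC:other}

We conclude with two applications outside the class of complete intersections. Let $S$ act by differentiation on the forms in $n+1$ dual variables. To a nonzero form $F$ of degree $N$ corresponds the SAGA $R_F=S/\Ann(F)$, with socle in degree $N$. The {\it Waring rank} of $F$ is the least $\lambda$ such that $F$ is a sum of $\lambda$ powers of linear forms.

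\begin{theorem}
\label{THM:waring}
If $F$ has Waring rank $\lambda$ and degree $N\geq B(\lambda)+2\lambda$, then $R_F$ has $SLP$.
\end{theorem}

\begin{proof}
The linear forms in a minimal decomposition correspond to a set $X$ of $\lambda$ distinct points of $\bP^n$. With the notation of Construction \ref{CONSTR}, write $F=\sum_{p\in X}w_pL_p^N$, where $x_0\circ L_p=1$ and $w_p\neq0$. For $h\in S^i$ and $i\leq N$ we have
$$h\circ F=\frac{N!}{(N-i)!}\sum_pw_p\,h(p)\,L_p^{N-i}.$$
If $i\leq N/2$, then $N-i\geq\lambda-1$ and the powers $L_p^{N-i}$ are linearly independent. Hence $R_F^i=V_i$. By Gorenstein duality, $x^{N-2i}\cdot:R_F^i\to R_F^{N-i}$ is bijective if and only if $Q_{\phi,N-2i,x}$ is nondegenerate on $V_i$, where $\phi(u)=\sum w_pu(p)$. For $i\geq\lambda-1$ this is clear, as $V_i=\cO$. For smaller $i$ we have $N-2i\geq B(\lambda)$, and we conclude by Example \ref{EX:reduced} and Proposition \ref{PROP:key}.
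\end{proof}

\begin{remark}
The bound has to grow with $\lambda$. For $N\geq3$, the Perazzo form
$$X_0U^{N-1}+X_1U^{N-2}W+X_2W^{N-1}$$
is not a cone and has vanishing Hessian, so its SAGA fails $SLP$. Its three monomials have Waring ranks at most $N$, $2(N-1)$ and $N$, so its own rank is less than $4N$. We do not know whether a bound polynomial in $\lambda$ is enough.
\end{remark}

For an arbitrary set of points, the Lefschetz ranks of a hypersurface section of large degree do not depend on the hypersurface. We denote by $h_Y$ the Hilbert function of a finite set $Y\subset\bP^n$, with $h_\emptyset=0$.

\begin{theorem}
\label{THM:ranks}
Let $X\subset\bP^n$ be any set of $\lambda$ points, let $f$ be a form of degree $d\geq B(\lambda)+\lambda$ vanishing at none of them and let $R=S/(I_X+(f))$. Take $x\in S^1$ general, $i\geq0$ and $s\geq1$, and put $j=i+s-d$. The map $x^s\cdot:R^i\to R^{i+s}$ is injective if $j<0$. If $j\geq0$, its cokernel has dimension
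$$\max_{Y\subseteq X}\big(\#Y-h_Y(i)-h_Y(j)\big).$$
\end{theorem}

\begin{proof}
For $j<0$ we are multiplying $V_i$ into $V_{i+s}$ by a unit of $\cO$. For $j\geq0$ the cokernel is $\cO/(x^sV_i+fV_j)$. Restricting functions to $Y$ shows that its dimension is at least the stated maximum. If $i\geq\lambda-1$, the cokernel is zero and we are done. So assume that $i<\lambda-1$, which gives $s\geq B(\lambda)$.

Call $Y\subseteq X$ {\it $i$-independent} if $h_Y(i)=\#Y$. These are the independent sets of a matroid on $X$ with rank function $Y\mapsto h_Y(i)$. The matroid union theorem of Nash-Williams and Edmonds (see \cite{Oxl}) provides disjoint sets $Y_1$ and $Y_2$, respectively $i$-independent and $j$-independent, whose union $Z$ satisfies
$$\#Z=\min_{Y\subseteq X}\big(h_Y(i)+h_Y(j)+\lambda-\#Y\big).$$
Choose subspaces $U_1\subseteq V_i$ and $U_2\subseteq fV_j$ which restrict isomorphically onto $\bK^{Y_1}$ and $\bK^{Y_2}$. By Laplace expansion, the determinant of the map $U_1\oplus U_2\to\bK^Z$ given by $(u_1,u_2)\mapsto(x^su_1+u_2)|_Z$ is
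$$\sum_{Y\subseteq Z,\ \#Y=\#Y_1}c_Y\prod_{p\in Y}x(p)^s,$$
where the $c_Y$ are constants and $c_{Y_1}\neq0$. Restricting to a general line of $S^1$ and using Lemma \ref{LEM:indep}, we see that this polynomial is not zero. Hence $\dim(x^sV_i+fV_j)\geq\#Z$, which is the reverse inequality.
\end{proof}

Recall that $X$ is in {\it uniform position} if $h_Y(i)=\min(\#Y,h_X(i))$ for all $Y\subseteq X$ and all $i$. This is the case for a general hyperplane section of an integral curve.

\begin{corollary}
If $X$ is in uniform position, the algebra $R$ of Theorem \ref{THM:ranks} has $SLP$.
\end{corollary}

\begin{proof}
We may assume that $j\geq0$. The maximum in Theorem \ref{THM:ranks} equals $\max\big(0,\lambda-h_X(i)-h_X(j)\big)$. If it is zero, the map is surjective. Otherwise $i<\lambda-1<d$, and by \eqref{EQ:pieces} the cokernel has dimension $\dim R^{i+s}-\dim R^i$, so the map is injective.
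\end{proof}

\begin{thebibliography}{BMMN26}

\bibitem[Alt22]{Alt} N. Altafi, {\it Hilbert functions of Artinian Gorenstein algebras with the strong Lefschetz property}, Proc. Amer. Math. Soc. 150 (2022); arXiv:2007.10684.

\bibitem[AR19]{AR19} A. Alzati and R. Re, {\it Complete intersections of quadrics and the weak Lefschetz property}, Collect. Math. 70 (2019).

\bibitem[BMR25]{BM25} V. Beorchia and R. M. Mir\'o-Roig, {\it Weak Lefschetz property of equigenerated complete intersections. Applications}, arXiv:2503.17991.

\bibitem[BMMN23]{BMMN23} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, {\it On the weak Lefschetz property for height four equigenerated complete intersections}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 1254--1286.

\bibitem[BMMN26]{BMMN26} M. Boij, J. Migliore, R. M. Mir\'o-Roig and U. Nagel, {\it Lefschetz properties of complete intersections and maximal variation of hyperplane sections}, arXiv:2610.25521.

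\bibitem[BF22]{BF} D. Bricalli and F. F. Favale, {\it Lefschetz properties for jacobian rings of cubic fourfolds and other Artinian algebras}, arXiv preprint (2022).

\bibitem[BFP22]{BFP} D. Bricalli, F. F. Favale and G. P. Pirola, {\it A theorem of Gordan and Noether via Gorenstein rings}, arXiv:2201.07550.

\bibitem[BM86]{BrMa} W. D. Brownawell and D. W. Masser, {\it Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. 100 (1986), 427--434.

\bibitem[EH83]{EH} D. Eisenbud and J. Harris, {\it Divisors on general curves and cuspidal rational curves}, Invent. Math. 74 (1983), 371--418.

\bibitem[HMM+13]{bookLef} T. Harima, T. Maeno, H. Morita, Y. Numata, A. Wachi and J. Watanabe, {\it The Lefschetz properties}, Lecture Notes in Math. 2080, Springer, 2013.

\bibitem[HMNW03]{HMNW} T. Harima, J. Migliore, U. Nagel and J. Watanabe, {\it The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra 262 (2003), 99--126.

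\bibitem[HW03]{HW} T. Harima and J. Watanabe, {\it The finite free extension of Artinian $K$-algebras with the strong Lefschetz property}, Rend. Sem. Mat. Univ. Padova 110 (2003), 119--146.

\bibitem[Mac95]{Mac} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MMR26]{MM26} J. Martins and R. M. Mir\'o-Roig, {\it Artinian Gorenstein algebras with Macaulay dual generator with fixed Waring rank}, arXiv:2608.12621.

\bibitem[Oxl11]{Oxl} J. Oxley, {\it Matroid theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[RRR91]{RRR} L. Reid, L. Roberts and M. Roitman, {\it On complete intersections and their Hilbert functions}, Canad. Math. Bull. 34 (1991), 525--535.

\bibitem[Sta80]{Sta80} R. Stanley, {\it Weyl groups, the hard Lefschetz theorem, and the Sperner property}, SIAM J. Algebraic Discrete Methods 1 (1980), 168--184.

\bibitem[Vol85]{Vol} J. F. Voloch, {\it Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. 16 (1985), 29--39.

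\bibitem[Wat87]{Wat87} J. Watanabe, {\it The Dilworth number of Artinian rings and finite posets with rank function}, Adv. Stud. Pure Math. 11 (1987), 303--312.

\bibitem[Wat98]{Wat98} J. Watanabe, {\it A note on complete intersections of height three}, Proc. Amer. Math. Soc. 126 (1998), 3161--3168.

\end{thebibliography}

\end{document}
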